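\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\A}{\mathcal{A}}
\DeclareMathOperator{\polylog}{polylog}

\title{Robust Two-Line Classification in Near-Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given $n$ red and blue points in the plane, we look for the strip, wedge, or double wedge that separates the two colors with the fewest outliers. If the optimum has $k$ outliers, we find it in $O(nk\polylog n)$ expected time, for each of the three shapes and whether red outliers, blue outliers, or both are allowed. With both types allowed, the previous bounds were roughly $n^2$, $nk^2$, and $n^2k$, respectively. For wedges and double wedges we also give a deterministic $O(n^2\log n)$ time algorithm, where the previous worst case was cubic. It handles weights, and takes $O(n^d\log n)$ time for two hyperplanes in $\R^d$. Finally, except in the two variants already solved in $O(n\log n)$ time, no polynomial improvement over $nk$ is possible for any $k=n^\gamma$, unless arithmetic progressions of every fixed length can be detected in truly subquadratic time.
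\end{abstract}

\section{Introduction}

Let $P=R\cup B$ be a set of $n$ points in the plane, each red or blue. A two-line classifier labels the points of a region $\W_B$ blue and all others red. Here $\W_B$ is a \emph{wedge} (the intersection of two halfplanes), a \emph{strip} (the region between two parallel lines), or a \emph{double wedge} (two opposite wedges formed by the same lines). Points that receive the wrong label are \emph{outliers}. There are three objectives: minimize the number $k_R$ of red outliers while allowing no blue ones, minimize the number $k_B$ of blue outliers while allowing no red ones, or minimize $k_R+k_B$. We write $k$ for the optimal value of the problem at hand. In running times, $k$ stands for $\max(k,2)$.

\subparagraph{Motivation and related work.}
Two lines are the first step beyond linear classification, so we would like to know what the second line costs. For one line, Chan~\cite{chan05} minimizes the number of outliers in $O((n+k^2)\log n)$ time. For two lines and no outliers, Hurtado et al.~\cite{hurtado04,hurtado01} need $O(n\log n)$ time. Seara~\cite{seara} considered red outliers for strips and wedges.

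The closest work to ours is by Glazenburg, van der Horst, Peters, Speckmann, and Staals~\cite{source}, who treat all nine combinations of shape and objective; see Table~\ref{tab}. For wedges and double wedges with both types of outliers, they enumerate the first line and maintain the second in a dynamic data structure. This takes more than cubic time when $k=\Theta(n)$. They ask for faster algorithms in these two cases, for an output-sensitive algorithm for strips, and for lower bounds, in particular whether blue outliers are inherently harder than red ones for wedges. Since then, Lee, Chung, and Ahn~\cite{lee} have improved the case of strips with blue outliers and proved it 3SUM-hard. Nuntasombat et al.~\cite{threed} find wedges and double wedges in $\R^3$ in $O(n^6)$ time.

As 3SUM now has a truly subquadratic algorithm~\cite{av}, 3SUM-hardness no longer suggests quadratic time. Fischer~\cite{fischer} proposed to reduce from the detection of arithmetic progressions instead. We use the sparse version, \emph{$L$-AP}: does a set of $m$ integers of size $m^{O(1)}$ contain a nontrivial $L$-term progression? For $L\geq4$ no truly subquadratic algorithm for it is known~\cite{dutta}.

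\begin{table}[tb]
\centering\small
\caption{Running times. Those marked $\ddag$ are expected; the output is always optimal. The conditional lower bound of Theorem~\ref{thm:lower} applies to the rows marked $*$.}
\label{tab}
\begin{tabular}{llll}
\toprule
$\W_B$ & minimize & previous & new\\
\midrule
strip & $k_R$ & $O(n\log n)$ \cite{seara} & \\
 & $k_B$ $*$ & $O(n^2)$, $O(nk\log n)$ \cite{lee} & \\
 & $k_R+k_B$ $*$ & $O(n^2\log n)$ \cite{source} & $O(nk\log^2n\log^2k)\,\ddag$\\
\midrule
wedge & $k_R$ & $O(n\log n)$ \cite{source} & \\
 & $k_B$ $*$ & $O(n^{5/2}\log n)\,\ddag$ \cite{source} & $O(n^2\log n)$\\
 & & $O(nk^2\log^2n\log k)$ \cite{source} & $O(nk\log^3n\log^2k)\,\ddag$\\
 & $k_R+k_B$ $*$ & $O(nk^2\log^3n\log k)$ \cite{source} & $O(n^2\log n)$, $O(nk\log^3n\log^2k)\,\ddag$\\
\midrule
double & $k_R$ or $k_B$ $*$ & $O(n^2\log n)$ \cite{source} & $O(n(k+\log n)\log^4n)\,\ddag$\\
wedge & $k_R+k_B$ $*$ & $O(n^2k\log^3n\log k)$ \cite{source} & $O(n^2\log n)$, $O(n(k+\log n)\log^4n)\,\ddag$\\
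\bottomrule
\end{tabular}
\end{table}

\subparagraph{Results.}
We solve all nine problems in $O(nk\polylog n)$ expected time, and the six wedge and double wedge problems also in $O(n^2\log n)$ deterministic time. Thus in the worst case two lines match Chan's bound for one. In $\R^3$ we reduce $O(n^6)$ to $O(n^3\log n)$.

The near-quadratic algorithm confines the first line to smaller and smaller cells of the dual plane. Candidates for the second line that agree on all points still undecided are then interchangeable, so we keep only the best of them. Shrinking a problem as the recursion narrows is familiar from Eppstein's offline spanning tree algorithm~\cite{eppstein} and from Chan's algorithm for Klee's measure problem~\cite{chan13}.

For the output-sensitive bounds we cover the relevant classifiers by products of two convex polygons in the dual plane, within which few dual lines cross. The total size of this cover is near-linear, which we prove by a sampling argument in the style of Clarkson and Shor~\cite{cs}.

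If $L$-AP needs $m^{2-o(1)}$ time for some $L$, then each of the seven problems marked in Table~\ref{tab} needs $n^{1+\gamma-o(1)}$ time for $k\leq n^\gamma$, for every $0<\gamma\leq1$. Under this hypothesis the complexity of all nine problems is settled up to subpolynomial factors, and blue outliers are indeed harder than red ones for wedges.

\subparagraph{Outline.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:general} gives the near-quadratic algorithm and a version of it for sparse arrangements. Section~\ref{sec:properties} constructs the cover, which Sections~\ref{sec:strip}, \ref{sec:wedge}, and~\ref{sec:double} apply to the three shapes. Section~\ref{sec:lower} contains the lower bounds.

\section{Preliminaries}
\label{sec:prelim}

We work on the real RAM and assume general position: the $x$-coordinates are distinct, no three points are collinear, and no two connecting lines are parallel. Points on the boundary of a region can then be put on either side by perturbing its lines. We therefore consider only non-vertical lines that avoid $P$.

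\subparagraph{Notation.}
We identify a point $(x,y)$ with the vector $(x,y,1)$, and a halfplane with a vector $h\in\R^3$. We say that $h$ \emph{contains} a vector $v\in\R^3$ if $h\cdot v>0$. The wedge of a pair $(h_1,h_2)$ consists of the points contained in both. Its double wedge consists of the points $p$ such that $p$ or $-p$ is contained in both. The complement of a double wedge is a double wedge.

Each point has a \emph{cost} that depends only on which of $h_1,h_2$ contain it, and we minimize the total cost. In our problems a correct point costs $0$, a permitted outlier costs $1$, and a forbidden outlier costs $n+1$. The two classifiers that give all points the same label are always tried separately.

\subparagraph{Duality.}
The line $y=ax-b$ has dual point $(a,b)$, and the lines through a point $p$ form the dual line $p^*$. The halfplanes above and below $y=ax-b$ are $\pm(-a,1,b)$. We try all four choices of signs for $h_1$ and $h_2$. With the signs fixed we identify each $h_j$ with its dual point, so that $h_j\cdot v$ is an affine function on the dual plane. We may restrict this plane to a box $\Gamma$ that has all vertices of the arrangement $\A(P^*)$ in its interior and whose top and bottom sides avoid all dual lines. Such a box can be found in $O(n\log n)$ time. We write $|C|$ for the number of vertices of a polygon $C$, and ignore polygons with empty interior.

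\subparagraph{Tools.}
We use three known results.
\begin{description}
\item[Hierarchical cuttings~\cite{chazelle}.] For fixed $d$ there is a constant $\rho>1$ such that, for $t$ hyperplanes in $\R^d$, we can build the following tree of depth $\lceil\log_\rho t\rceil$ in $O(t^d)$ time. The root is $\R^d$, and every inner node is partitioned into $O(1)$ children, which are possibly unbounded simplices. Level $i$ has $O(\rho^{di})$ nodes. Each of them stores the at most $t/\rho^i$ hyperplanes that cross its interior.
\item[Levels~\cite{everett}.] The lowest $\kappa+1$ levels of an arrangement of $t$ lines have complexity $O(t\kappa)$ and can be built in $O(t\log t+t\kappa)$ time.
\item[Centerpoints~\cite{jadhav}.] For $t$ points in the plane we can find in $O(t)$ time a point $o$ such that every closed halfplane containing $o$ contains at least $t/3$ of them. Hence $o$ lies in every open halfplane that misses fewer than $t/3$ of them.
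\end{description}

\section{A general algorithm}
\label{sec:general}

Let $Q\subseteq P$, and let $C_1,C_2$ be convex regions of the dual plane. In this section we minimize the cost of $Q$ over all $(h_1,h_2)\in C_1\times C_2$.

\subsection{Near-quadratic time}

Let $\Delta\subseteq C_1$ be convex, and let $Q_\Delta\subseteq Q$ include all points whose dual lines cross the interior of $\Delta$. For $h_1$ in that interior, the cost of $Q\setminus Q_\Delta$ depends on $h_2$ only. The \emph{table} of $\Delta$ is the adjacency graph of the faces of $\A(Q_\Delta^*)$ within $C_2$. Each edge is labeled with the line that it crosses. Each face stores the minimum cost of $Q\setminus Q_\Delta$ over all $h_2$ in that face, together with a minimizer.

\begin{lemma}
\label{lem:table}
Let $\Delta'\subseteq\Delta$ and $Q_{\Delta'}\subseteq Q_\Delta$. We can compute the table of $\Delta'$ in time linear in $|Q_\Delta|$ and the size of the table of $\Delta$.
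\end{lemma}
\begin{proof}
Let $E=Q_\Delta\setminus Q_{\Delta'}$. For $h_1$ inside $\Delta'$, the cost of $E$ depends only on the face of $h_2$ in the old table. We compute it for one face directly. We obtain it for all others by a graph traversal, since crossing an edge changes the cost of at most one point. We add these costs to the stored values. The new faces are the components formed by the edges with labels in $E$. We contract each component, keep its best entry, and remove parallel edges by radix sorting.
\end{proof}

Start with $\Delta=C_1$, $Q_\Delta=Q$, and all values zero, and pass the tables down a hierarchical cutting of the $t=|Q|$ dual lines. A table on level $i$ has size $O(1+t^2/\rho^{2i})$, so each level takes $O(t^2)$ time. If a line crosses a leaf, we split the leaf along it. Now each table has one entry, which gives the best $h_2$ and the total cost for all $h_1$ in that leaf. We return the best leaf that meets the interior of $C_1$.

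The same algorithm works in $\R^d$. There the first table is built in $O(t^d)$ time~\cite{eos}, and the tables on level $i$ have size $O(1+t^d/\rho^{di})$. Taking $C_1$ and $C_2$ to be the whole dual space gives our first result.

\begin{theorem}
\label{thm:quadratic}
Let $d\geq2$ be fixed. Given $n$ points in $\R^d$ with arbitrary real costs, we can find a pair of halfspaces of minimum total cost in $O(n^d\log n)$ deterministic time. In particular, in the plane we can find a wedge or double wedge minimizing $k_R$, $k_B$, or $k_R+k_B$ in $O(n^2\log n)$ time.
\end{theorem}

\subsection{Sparse arrangements}

For $\kappa\geq1$, call $Q$ \emph{$\kappa$-sparse} in a convex polygon if any $t$ of its dual lines have at most $\kappa t$ crossings in the interior of the polygon. If $Q$ is $\kappa$-sparse in $C_2$, a table with $t$ lines has size $O(1+\kappa t)$. To profit from this, we first cut $C_1$ into parts crossed by $O(\kappa)$ lines each.

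\begin{lemma}
\label{lem:chords}
There is a constant $c$ with the following property. Suppose that $t>c\kappa$ chords of a convex polygon have at most $\kappa t$ crossings. Then a line cuts the polygon into two parts whose interiors meet $t_1,t_2\leq15t/16$ chords, where $t_1+t_2\leq t+10\sqrt{\kappa t}$. Given the cyclic order of the endpoints, we can find this line in $O(\kappa t)$ time.
\end{lemma}
\begin{proof}
Order coinciding endpoints so that two chords cross exactly when their endpoints alternate. The $2t$ endpoints divide the boundary into $2t$ \emph{gaps}. A chord is \emph{long} if each of its two boundary arcs holds at least $t/4$ other endpoints. Otherwise it is \emph{short}, and it \emph{covers} the gaps of its smaller arc. Let $s=\lceil\sqrt{\kappa t}\rceil$, so there are at most $s^2$ crossings. If there are at least $s$ long chords, one of them crosses at most $2s$ chords, and we cut along it.

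Suppose there are fewer. We claim that among any gap $u$ and the next $\lceil t/4\rceil$ gaps clockwise, one is covered by fewer than $2s$ short chords. If not, let $e_1,\dots,e_{2s}$ be the chords covering $u$ that extend farthest clockwise, farthest first. The gap just after the end of $e_i$ is covered by at least $2s$ chords, of which at most $i-1$ cover $u$. The others begin between $u$ and the end of $e_i$, so they cross $e_i$. This yields $\sum_i(2s-i+1)>s^2$ crossings, a contradiction.

Apply the claim to two opposite gaps and cut between the two gaps found. A chord with an endpoint on each side is long or covers one of these two gaps, so there are fewer than $5s$ such chords.

In both cases each side holds at least $t/4$ endpoints and at most $5s$ chords are split. Thus $t_1+t_2\leq t+5s$, and $t_j\leq7t/8+5s/2\leq15t/16$ when $c$ is large. A scan of the endpoints lists all crossings and cover counts in $O(\kappa t)$ time.
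\end{proof}

\begin{lemma}
\label{lem:sparse}
If $Q$ is $\kappa$-sparse in the convex polygons $C_1$ and $C_2$, we can minimize its cost over $C_1\times C_2$ in $O((\kappa|Q|+|C_1|+|C_2|)\log n)$ time, provided $|C_1|,|C_2|=O(n)$.
\end{lemma}
\begin{proof}
We build the first table by a plane sweep. We then split $C_1$ recursively by Lemma~\ref{lem:chords} until at most $c\kappa$ lines cross each part, passing the tables down. The depth is $O(\log n)$. A child inherits the order of its endpoints, except for $O(\sqrt{\kappa t})$ new ones, which we sort. So a node $\Delta$ with $t$ lines takes $O(\kappa t+|\Delta|)$ time.

Give the root weight $|Q|$, and divide the weight of each node between its children in proportion to their numbers of lines. At a node with $t$ lines, the ratio of lines to weight grows by a factor of at most $1+10\sqrt{\kappa/t}$. Along a path, these values of $t$ exceed $c\kappa$ and decrease geometrically, so the product of the factors is $O(1)$. Hence each level has $O(|Q|)$ lines in total, and so does the set of all leaves. The splitting thus stays within the time bound.

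In a leaf $\Delta$ with $t\leq c\kappa$ lines we continue from its table with a hierarchical cutting, as above. Testing whether a final cell meets the interior of $\Delta$ takes $O(\log n)$ time by binary search. The leaf therefore takes $O((1+t^2)\log n)=O((1+\kappa t)\log n)$ time.
\end{proof}

\section{Properties of separators with few outliers}
\label{sec:properties}

A \emph{guess} $(T,U,o)$ consists of a nonzero vector $o$ and two sets $T,U\subseteq P\cup-P$. Each point of $P$ contributes either exactly one vector to $T$ and none to $U$, or at least one to $U$ and none to $T$. For strips and wedges we require $T\cup U=P$. For double wedges we require $U=-U$.

We expect the vectors of $T$, and not those of $U$, to be contained in both $h_1$ and $h_2$. A pair $(h_1,h_2)$ is \emph{$\kappa$-close} to the guess if this expectation fails for at most $\kappa$ vectors, and both $h_1$ and $h_2$ contain $o$. In the \emph{guided problem} we are given a guess and an integer $\kappa$ with $4\leq\kappa=O(n)$. We must find a region of the required shape that costs no more than any $\kappa$-close one.

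\subsection{Covering the close pairs}

Fix a guess and $\kappa$. A vector $v$ \emph{touches} a polygon $C$ if $h\cdot v\geq0$ for some $h\in C$. A \emph{piece} consists of two convex polygons $C_1,C_2$ and a partition $U=U_1\cup U_2$ such that, for $j=1,2$,
\[
\text{every $h\in C_j$ contains at most $12\kappa$ vectors of } V_j=(-T)\cup U_j .
\]
We store only the polygons and the lists $Q_j$ of the vectors of $V_j$ that touch $C_j$. The \emph{size} of the piece is $\kappa+|Q_1|+|Q_2|+|C_1|+|C_2|$. Let $Q$ be the set of points that have a vector in $Q_1\cup Q_2$.

\begin{observation}
\label{obs:piece}
(i) Every pair in $C_1\times C_2$ classifies the points outside $Q$ as the guess expects. (ii) Every segment in $C_j$ is crossed by at most $24\kappa$ dual lines of points with a vector in $V_j$.
\end{observation}
\begin{proof}
Let $v$ be a vector of a point outside $Q$. If $v\in T$, then both halfplanes contain it. If $v\in U_j$, then $h_j\cdot v<0$. This gives (i). For (ii), the vector of a crossing line is contained in an endpoint of the segment.
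\end{proof}

By (i), the cost of $P\setminus Q$ is constant on the piece. We obtain it in $O(|Q|)$ time by subtraction from a precomputed total. So it suffices to minimize the cost of $Q$.

\subparagraph{Rotating a line around $o$.}
After an infinitesimal perturbation, $o$ is linearly independent of any two points of $P$. For a $\kappa$-close pair let
\[
\lambda=(h_1\cdot o)h_2-(h_2\cdot o)h_1 ,
\]
which is the line through $o$ and the apex. If $\lambda\cdot v>0$ and $h_1$ contains $v$, then so does $h_2$. If $\lambda\cdot v<0$ and $h_2$ contains $v$, then so does $h_1$. (If the formula gives zero, the halfplanes coincide and any nonzero $\lambda\perp o$ will do.) Consequently,
\begin{equation}
\label{eq:close}
\begin{split}
&h_1\text{ contains at most $\kappa$ vectors of }(-T)\cup\{v\in U:\lambda\cdot v>0\},\\
&h_2\text{ contains at most $\kappa$ vectors of }(-T)\cup\{v\in U:\lambda\cdot v<0\}.
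\end{split}
\end{equation}

The directions orthogonal to $o$ form a circle. For an arc $I$ of this circle, let $M(I)$ be the set of $v\in U$ for which $\lambda\cdot v$ changes sign on $I$. Let $X_1(I)$ consist of $-T$ and the vectors of $U$ that are positive throughout $I$. Let $X_2(I)$ consist of $-T$ and those that are negative throughout $I$.

Divide the circle into four quarters, and each quarter into $O(n/\kappa)$ arcs with $|M(I)|\leq\kappa$, with no sign change at an endpoint. Build a balanced binary tree on the arcs of each quarter. Each node stands for the union of the arcs below it.

Call $h$ \emph{light} for a set $X$ if it contains at most $\kappa$ vectors of $X\cap P$ and at most $\kappa$ vectors of $X\cap-P$. In the dual plane, the light halfplanes lie between two levels. For a node $I$ and $j=1,2$ we define the following.
\begin{itemize}
\item $Z_j(I)$ is the union of the faces of $\A(P^*)$ in $\Gamma$ that are light for $X_j(I)$ but not for $M(I)$.
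\item $D_j(I)$ is the closed convex hull of $Z_j(I)$.
\item $Y_j(I)$ is the set of vectors of $X_j(I)$ that touch $D_j(I)$.
\end{itemize}
The roots get an artificial parent with $Z_j=D_j=\Gamma$, $X_j=Y_j=-T$, and $M=U$. If $I$ is a child of $J$, then $X_j(I)\supseteq X_j(J)$ and $M(I)\subseteq M(J)$, and hence $Z_j(I)\subseteq Z_j(J)$.

A vector may belong to $X_j(I)$ for all arcs of a level. The next lemma shows that on average it matters for only $O(1)$ of them.

\begin{lemma}
\label{lem:level}
If $I_1,\dots,I_s$ are the arcs on one level of one tree, then $\sum_i|Y_j(I_i)|=O(n)$.
\end{lemma}
\begin{proof}
By symmetry let $j=1$. Number the arcs in order, and write $X_i=X_1(I_i)$ and $M_i=M(I_i)$. The set $X_i$ has at most one vector per point, so any three of its vectors are independent. Call a vector \emph{static} if it is in $-T$, or is in $U$ and positive on the whole quarter. Call a vector of $U$ \emph{entering} if it changes from negative to positive on the quarter, and \emph{leaving} if it does the opposite.

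Let $S\subseteq(-T)\cup U$. An \emph{$e$-corner} of $S$ is a pair $(i,h)$, with $h$ a unit vector, such that $h$ is orthogonal to two \emph{defining} vectors of $S\cap X_i$, contains at most $e$ vectors of $S\cap X_i$, and contains at least one vector of $S\cap M_i$.

We first show that there are $O(|S|+s)$ $0$-corners. An entering vector of $M_i$ belongs to all later sets $X_{i'}$, and a leaving one to all earlier sets. So each $h$ occurs in at most two $0$-corners, and it is enough to count the vectors $h$. There are three cases.
\begin{description}
\item[Neither defining vector is leaving.] List the static vectors of $S$, followed by the entering ones in order of entry. Let $v$ be the later defining vector. All its predecessors $u$ are in $X_i$. Hence $h$ is on the boundary of the planar cone given by $h\cdot v=0$ and $h\cdot u\leq0$ for all these $u$. This cone depends only on $v$, so there are at most two such $h$ per $v$.
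\item[Neither defining vector is entering.] This is symmetric.
\item[One is entering and one is leaving.] Fix $i$. Let $g$ be the last direction of the quarter minus the first. Scale the entering vectors $v$ and the leaving vectors $v'$ of $S\cap X_i$ by positive factors so that $g\cdot v=1$ and $g\cdot v'=-1$. The sums $v+v'$ are nonzero and lie in the plane $g^\perp$. Now $h$ vanishes on the sum of its defining pair and is negative on all other sums. In a plane, at most two sums can be extreme in this way. So there are at most four such $h$ per $i$.
\end{description}
If we keep each vector of $S$ with probability $1/2$, a $1$-corner becomes a $0$-corner with probability at least $1/16$. Thus $S$ also has only $O(|S|+s)$ $1$-corners.

Call $(i,v)$ \emph{exposed} if some $h$, orthogonal to no point of $P$, contains $v$ as its only vector of $S\cap X_i$ and also contains a vector $u\in S\cap M_i$. If $|S\cap X_i|\geq3$, the cell of $h$ in the arrangement of the planes orthogonal to $S\cap X_i$ is a pointed cone. One of its extreme rays contains $u$, and this ray gives a $1$-corner. The cell determines $v$, and a ray bounds four cells. Every other $i$ gives at most two exposed pairs. So there are $O(|S|+s)$ exposed pairs.

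Finally, put each vector in $S$ independently with probability $1/\kappa$. A vector $v\in Y_1(I_i)$ touches a vertex of a face of $Z_1(I_i)$, and at most two dual lines pass through that vertex. So some $h$ near it contains $v$, at most $2\kappa+2$ vectors of $X_i$, and at least $\kappa-1$ vectors of $M_i$. Therefore $(i,v)$ is exposed with probability at least
\[
\tfrac1\kappa\bigl(1-\tfrac1\kappa\bigr)^{2\kappa+1}\Bigl(1-\bigl(1-\tfrac1\kappa\bigr)^{\kappa-1}\Bigr)=\Omega(1/\kappa).
\]
Taking expectations gives $\sum_i|Y_1(I_i)|=O(\kappa(n/\kappa+s))=O(n)$.
\end{proof}

\begin{lemma}
\label{lem:cover}
In $O(n\kappa\log^2n)$ time we can compute pieces of total size $O(n\log n)$ such that every $\kappa$-close pair in $\Gamma\times\Gamma$ lies in $C_1\times C_2$ for one of them.
\end{lemma}
\begin{proof}
Each node $I$, with parent $J$, yields two pieces. The first has $V_1=X_1(I)\cup M(I)$ and $V_2=X_2(I)$. The second has $V_1=X_1(I)$ and $V_2=X_2(I)\cup M(I)$. Consider the part of $D_j(J)$ off the dual lines that is light for $X_j(I)$ and, if $M(I)$ was given to $V_j$, also light for $M(I)$. Let $C_j$ be its closed convex hull. A vertex of $C_j$ contains at most $4\kappa$ vectors of $V_j$. Every $h\in C_j$ is a convex combination of three vertices, so it contains at most $12\kappa$.

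Given a $\kappa$-close pair, descend along the arcs that contain its direction $\lambda$. By~\eqref{eq:close}, each $h_j$ is light for $X_j(I)$ at all these nodes. Stop at the first node $I$ where $h_1$ or $h_2$ is light for $M(I)$, which happens at the leaf at the latest. Then $h_j\in Z_j(J)$ for both $j$, so a piece of $I$ contains the pair.

Let $m(J)=\kappa+|M(J)|+|Y_1(J)|+|Y_2(J)|$. The sets $M(J)$ on one level of a tree are disjoint. By Lemma~\ref{lem:level}, the sum of $m(J)$ over all nodes is therefore $O(n\log n)$.

Every vector of $X_j(I)\cup M(I)$ that touches $D_j(J)$ is in the list $Y_j(J)\cup M(J)$. Each vertex of $D_j(J)$ or $C_j$ is a corner of $\Gamma$ or lies on the dual line of a vector in this list. A line holds at most two vertices of a convex polygon. Hence $D_j(J)$ and the pieces of $I$ have size $O(m(J))$.

We process the nodes top-down. Within $D_j(J)$, lightness for $X_j(I)$ and $M(I)$ is determined by four levels of lines from the list. We build these levels and overlay them with the boundary of $D_j(J)$. These are $O(1)$ monotone chains, so the overlay has size $O(\kappa\, m(J))$. From it we compute the hulls $D_j(I)$ and $C_j$. Then we test, in $O(\log n)$ time per listed vector, which hulls it touches. This takes $O(\kappa\,m(J)\log n)$ time per node.
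\end{proof}

\subsection{Finding a guess}

Suppose we know an integer $K\geq\max(k,4)$. For a strip or wedge with $|B|>3K$, let $o$ be a centerpoint of $B$. Each halfplane of an optimum misses at most $K$ blue points, so it contains $o$. Thus the optimum is $K$-close to $(B,R,o)$.

If a color class has only $O(K)$ points, the optimum may misclassify nearly all of them. We then try many guesses, with correspondingly smaller values of $\kappa$.

\begin{lemma}
\label{lem:few}
Let $F$ be a color class with $|F|=O(K)$, where $F=B$ for strips and wedges. In $O(K^2\log^2K)$ expected time we can find guesses, with parameters $\kappa$ summing to $O(K\log^2K)$, such that the following holds. If the optimal region for $F$ contains a point of $F$, then it is $\kappa$-close to one of the guesses.
\end{lemma}
\begin{proof}
All guesses have $T=\emptyset$ and $o\in F$. This determines $U$, so we only list $o$ and $\kappa$. A region is then $\kappa$-close if it contains $o$ and at most $\kappa$ points of $P$. (For a double wedge we may have to negate both halfplanes.)

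For $j=1,2,4,\dots$ up to $|F|$, we find a set $N_j\subseteq F$ of size $O((K/j)\log K)$ that meets every wedge and double wedge with at least $j$ points of $F$. These regions cut out $O(K^4)$ subsets of $F$, so a random sample works with probability at least $1/2$. Theorem~\ref{thm:quadratic} checks a sample in $O(K^2\log K)$ time, and we repeat until it passes. We use each $o\in N_j$ with $\kappa=4j$. We also use one arbitrary $o\in F$ with $\kappa=|F|+K$.

Suppose the optimal region contains $f\geq1$ points of $F$. If $f=|F|$, the last guess works. Otherwise outliers in $F$ are permitted. Comparing with the empty region shows that the optimum contains at most $f$ points of the other color. A guess from the set $N_j$ with $j\leq f<2j$ then works.
\end{proof}

We try $K=4,8,16,\dots$ and stop once the best region found has cost at most $K$. At that moment $k\leq K$, so the region is optimal. This gives the following reduction.

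\begin{lemma}
\label{lem:reduction}
If the guided problem for strips or wedges takes $O(n\kappa f(n))$ time, where $f(n)\geq1$, then each of the three objectives can be minimized in $O(nkf(n)\log^2k)$ expected time.
\end{lemma}

\section{Separation with a strip}
\label{sec:strip}

Consider a piece of size $N$. The \emph{span} of $v\in Q_j$ is the interval of slopes of those $h\in C_j$ with $h\cdot v\geq0$. If a slope is in the span, then $v$ touches an endpoint of the vertical segment of $C_j$ at that slope. Hence each slope lies in $O(\kappa)$ spans. We cut the dual plane by a vertical line at every $\kappa$-th span endpoint. In $O(N\log n)$ time this gives $O(N/\kappa)$ \emph{slabs}, each meeting $O(\kappa)$ spans. Clipping $C_1$ and $C_2$ to one slab gives a piece with $|Q|=O(\kappa)$.

The two lines of a strip have the same slope, so we handle each slab separately. As in~\cite{source}, we sweep a vertical line and maintain a balanced tree on the dual lines that cross it. Up to a constant, the cost of a strip is a sum of weights of the lines between its two dual points. Say the lower dual point must lie in $C_2$ and the upper one in $C_1$. For each gap between consecutive lines we record whether it meets $C_1$ and whether it meets $C_2$.

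Each tree node stores the total weight of its range. It also stores the minimum weight from the bottom of the range to a $C_1$-gap, from a $C_2$-gap to the top, and from a $C_2$-gap up to a $C_1$-gap. These values follow from those of the children in constant time, and the root gives the best strip of the current slope. The events are the $O(\kappa^2)$ crossings of two lines and the $O(\kappa)$ crossings of a line with a polygon boundary. Each changes $O(1)$ entries, so a slab takes $O(\kappa^2\log n)$ time.

A piece thus takes $O(N\kappa\log n)$ time. By Lemma~\ref{lem:cover} the guided problem takes $O(n\kappa\log^2n)$ time, and Lemma~\ref{lem:reduction} yields the following.

\begin{theorem}
\label{thm:strip}
For $n$ red and blue points in the plane, a strip minimizing $k_R$, $k_B$, or $k_R+k_B$ can be found in $O(nk\log^2n\log^2k)$ expected time.
\end{theorem}

\section{Separation with a wedge}
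\label{sec:wedge}

We would like to apply Lemma~\ref{lem:sparse} to each piece. However, the dual lines of $U_2$ may have many crossings in $C_1$, and those of $U_1$ may have many in $C_2$. This cannot happen if the two polygons have disjoint ranges of slopes.

\begin{lemma}
\label{lem:separated}
Let $T\cup U=P$. If a vertical line separates the interiors of the two polygons of a piece, then $Q$ is $36\kappa$-sparse in both.
\end{lemma}
\begin{proof}
Consider $t$ lines of $Q^*$ in $C_1$; the argument for $C_2$ is symmetric. By Observation~\ref{obs:piece}(ii), at most $24\kappa t$ crossings involve a point of $T\cup U_1$. Every other crossing involves two points $p=(x,y)$ and $p'=(x',y')$ of $Q_2\cap U_2$. Let $a_0$ be the slope at this crossing. For $h\in C_2$ with slope $a$ we have
\[
h\cdot(p'-p)=\pm(x'-x)(a_0-a),
\]
and this has the same nonzero sign throughout $C_2$. Name the points so that it is positive, and charge the crossing to $p$. Some $h\in C_2$ has $h\cdot p\geq0$. This $h$ contains the partner $p'$ of every crossing charged to $p$. So $p$ is charged at most $12\kappa$ times.
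\end{proof}

For a piece of size $N$, build a balanced binary tree on the slabs of Section~\ref{sec:strip}. At a leaf, clip both polygons to its slab. The result has $O(\kappa)$ points and is therefore $O(\kappa)$-sparse. At an inner node, clip $C_1$ to one child and $C_2$ to the other, in both orders, and keep only the vectors that still touch their polygon. Lemma~\ref{lem:separated} applies to these pieces. Together, the clipped pieces cover $C_1\times C_2$.

A node with $r$ slabs meets $O(\kappa r)$ spans, so the clipped pieces on one level have total size $O(N)$. We construct them top-down and solve all of them in $O(N\kappa\log^2n)$ time by Lemma~\ref{lem:sparse}. By Lemma~\ref{lem:cover} the guided problem takes $O(n\kappa\log^3n)$ time. With Lemma~\ref{lem:reduction} we obtain:

\begin{theorem}
\label{thm:wedge}
For $n$ red and blue points in the plane, a wedge minimizing $k_R$, $k_B$, or $k_R+k_B$ can be found in $O(nk\log^3n\log^2k)$ expected time.
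\end{theorem}

\section{Separation with a double wedge}
\label{sec:double}

For double wedges every piece is already sparse. A point with no vector in $V_1$ has both of its vectors in $U_2$. A generic $h\in C_2$ contains one of the two, so there are at most $12\kappa$ such points. By Observation~\ref{obs:piece}(ii), $Q$ is $36\kappa$-sparse in $C_1$, and likewise in $C_2$. Lemmas~\ref{lem:sparse} and~\ref{lem:cover} now solve the guided problem in $O(n\kappa\log^2n)$ time.

The difficulty is to find a guess, since $T$ must say how one color class is split over two opposite wedges. We show that any double wedge with few outliers narrows this down to a constant number of options.

\begin{lemma}
\label{lem:split}
Let $|R|,|B|>16K$. Given a double wedge $(g_1,g_2)$ with at most $K$ outliers, we can compute in $O(n\log n)$ time $O(1)$ pairs $(F,\mu)$, with $F\in\{R,B\}$ and $\mu\neq0$, such that the following holds. For every double wedge $(h_1,h_2)$ with at most $K$ outliers, there is a pair for which all but $5K$ points $p\in F$ are classified correctly by $(h_1,h_2)$ and satisfy $(\mu\cdot p)(h_1\cdot p)>0$.
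\end{lemma}
\begin{proof}
Discard the outliers of $(g_1,g_2)$, and replace each remaining point by its vector with $g_1\cdot p>0$. This does not affect the conclusion. Now $g_2$ is positive on the blue vectors and negative on the red ones.

After perturbing $h_1$ and $h_2$, any three of $g_1,g_2,h_1,h_2$ are independent. So there is a vector
\[
\lambda=a_1g_1+a_2g_2=b_1h_1+b_2h_2
\]
with all four coefficients nonzero. Negating $g_2$ and $h_2$ exchanges the roles of the colors. We output pairs for both roles, and with each $\mu$ also $-\mu$. We may therefore assume $a_1,a_2,b_1>0$. Below, \emph{correct} refers to $(h_1,h_2)$.

If $b_2>0$, a correct blue vector has $\lambda\cdot p>0$ and hence $h_1\cdot p>0$. So $(B,g_1)$ works.

Now let $b_2<0$. On a correct red vector, $h_1$ has the sign of $\lambda$ and $h_2$ has the opposite sign. Sort the red vectors by decreasing $(g_2\cdot p)/(g_1\cdot p)$. Those with $\lambda\cdot p>0$ form a prefix. If this prefix or the remaining suffix has at most $3K$ vectors, then one of $(R,\pm g_1)$ works.

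Otherwise, scale the red vectors into the plane $g_1\cdot v=1$. Let $r_1$ be a centerpoint of the first $3K+1$ of them, and $r_2$ a centerpoint of the last $3K+1$. Each group has at most $K$ incorrect vectors, so
\[
h_1\cdot r_1>0>h_2\cdot r_1,\qquad h_1\cdot r_2<0<h_2\cdot r_2,\qquad g_1\cdot r_i>0>g_2\cdot r_i .
\]
Consider $w=c_1r_1+c_2r_2$ with $(c_1,c_2)\neq(0,0)$. If $c_1c_2\geq0$, then $g_1$ and $g_2$ have strictly opposite signs on $w$. If $c_1c_2<0$, then $h_1$ and $h_2$ do.

Let $q\neq0$ be orthogonal to $g_1$ and $g_2$. Since $\lambda\cdot q=0$, we can choose its sign so that $h_1\cdot q>0$ and $h_2\cdot q>0$. No $w$ as above is a multiple of $q$, so $q,r_1,r_2$ form a basis. Write a correct blue vector as $p=tq+c_1r_1+c_2r_2$. Both $g_1$ and $g_2$ are positive on $p$, so $c_1c_2<0$. Thus one of $h_1,h_2$ is positive on $p-tq$ and the other is negative. As they have the same sign on $p$, this sign is that of $t$. Since $t$ is a fixed nonzero multiple of $(r_1\times r_2)\cdot p$, one of $(B,\pm r_1\times r_2)$ works.
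\end{proof}

For a pair $(F,\mu)$, let $T$ have one vector $v$ with $\mu\cdot v\geq0$ for each point of $F$. Let $U$ have both vectors of every other point. At least $|F|-2>15K$ vectors of $T$ can be scaled into the plane $\mu\cdot v=1$. Let $o$ be their centerpoint. For the right pair, the optimal region for $F$ is given by two halfplanes that both contain all but $5K$ vectors of $T$, and hence contain $o$. So this region is $6K$-close to $(T,U,o)$. If a color class has at most $16K$ points, we use Lemma~\ref{lem:few} instead.

Given any double wedge with $K_0$ outliers, we double $K$ as before, starting from $\max(K_0,4)$. This finds the optimum in $O(n(k+K_0)\log^4n)$ expected time.

To obtain the initial double wedge, we recursively minimize $k_R+k_B$ on a random half $P'$ of the points. The result has at most $k$ outliers in $P'$. By Chernoff's bound, a fixed double wedge with more than $4k+c\log n$ outliers in $P$ has at most $k$ in $P'$ with probability at most $n^{-6}$, for a suitable constant $c$. Double wedges classify $P$ in $O(n^4)$ ways, so $K_0$ has expectation $O(k+\log n)$. The time bounds of the recursive calls decrease geometrically, which proves:

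\begin{theorem}
\label{thm:double}
For $n$ red and blue points in the plane, a double wedge minimizing $k_R$, $k_B$, or $k_R+k_B$ can be found in $O(n(k+\log n)\log^4n)$ expected time.
\end{theorem}

\section{Lower bounds}
\label{sec:lower}

The \emph{gain} of a region is the number of blue points in it minus the number of red points in it. Its number of outliers is $|B|$ minus its gain. Our construction has many collinear points, so we first show how to restore general position.

Fix $\xi>0$. Call a colored multiset $P_0$ \emph{positive} if some strip contains three blue points and no red point, and has no point within distance $\xi$ of its boundary. Call it \emph{negative} if every wedge and double wedge (parallel lines included) whose lines avoid $P_0$ has gain at most $2$.

\begin{lemma}
\label{lem:cloud}
Let $N=|P_0|$ and $z=\lceil c\log N\rceil$ for a large constant $c$. Replace each blue point by $z$, and each red point by $2z$, independent random points from the disk of radius $\xi$ around it. Consider any of the three shapes, with objective $k_B$ or $k_R+k_B$. If $P_0$ is positive, the optimum is at most $|B|-3z$. If $P_0$ is negative, it is larger with probability at least $1-N^{-3}$.
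\end{lemma}
\begin{proof}
The first claim is immediate. For the second, fix a region. Let $\beta$ and $\gamma$ be the expected numbers of blue and red points of $P_0$ in a translate of it by a random vector from the disk. Then $\beta-\gamma\leq2$. The numbers of new blue and red points in the region have means $z\beta$ and $2z\gamma$. By Chernoff's bound, with probability $1-e^{-\Omega(z)}$ they are at most $1.1z\beta+z/4$ and at least $1.1z\gamma-z/4$, respectively. The gain is then at most $2.7z$.

Up to four points, every region agrees with one whose lines each pass through two of the new points. Conditioning on these points changes the estimate by $O(1)$. A union bound over the $O((Nz)^4)$ choices completes the proof.
\end{proof}

We now reduce from $L$-AP, for a fixed $L\geq3$. We use walls with holes, as in~\cite{go,fischer}. A wall has to consist of few points, so we first spread the holes evenly by hashing, in the spirit of P\u{a}tra\c{s}cu's reduction to convolution 3SUM~\cite{patrascu}.

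\subparagraph{Marks.}
Let the $m$ integers lie in $[0,H]$, and set $\varepsilon=1/(100H)$. Assign each integer to a random \emph{column} $x\in\{-1,0,\dots,L-2\}$. Choose a random prime $q=\Theta(m\log^2m)$, and discard the integers that share their residue modulo $q$ with another. With constant probability a fixed progression survives and occupies the columns in increasing order.

For each remaining integer $a$ in column $x$, and each $j\in[0,Lq)$ with $j\equiv a\pmod q$, create the \emph{mark} $(x,j+\varepsilon a)$ with \emph{index} $j$. Such a surviving progression gives $L$ marks, one per column, on a line with slope in $[0,q]$. Conversely, if $L$ marks in different columns are collinear, their heights have vanishing second differences. Since $\varepsilon a\leq0.01$, so do their integers, which therefore form a progression.

\subparagraph{The point sets.}
Let $\tau=\varepsilon/(5L)$ and $\eta=1/(100q)$. Divide the indices into blocks of $b$ consecutive values. For each block we build a multiset $P_0$ from the following points.
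\begin{itemize}
\item Each column $x\neq0$ gets a \emph{wall} of $O(q)$ red points from height $-40Lq$ to $40Lq$. Consecutive points are at most $1/2$ apart, except for a \emph{gate} of length $0.8+\tau$ centered at each mark.
\item Each mark $(0,y)$ with index $j$ in the block gets three blue points: $(0,y\pm0.4)$ and $(\eta,j)$.
\item The lines $x=0$, $x=\eta$, and $x=\pm\eta2^{-i}$ for $1\leq i\leq\log_2b+1$ get three red points at each half-integer height within distance $b$ of the block.
\end{itemize}
There are $O(q+b\log b)$ points, of which at most $3b$ are blue. If the progression survives as above, take the strip of vertical width $0.8+\tau/2$ centered on the line through its marks. It shows that one block is positive, for a suitable $\xi=m^{-O(1)}$.

\begin{lemma}
If the multiset of some block is not negative, then the input contains a progression.
\end{lemma}
\begin{proof}
Take a region with gain at least $3$. It meets a vertical line in an interval or in two rays. On the line $x=0$ its gain is at most $2$, with equality only for a bounded interval that contains the two blue points of one mark and no red point. On $x=\eta$ its gain is at most $1$, with equality only for a bounded interval that contains one blue point and no red point. So both equalities hold, say for indices $j$ and $j'$, and the region contains no red point at all.

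Its two lines are thus graphs of affine functions $\ell_1,\ell_2$ with $\ell_1(0)>\ell_2(0)$. Put $w=\ell_1-\ell_2$ and $f=(\ell_1+\ell_2)/2$. Then
\[
w(0)\geq0.8,\qquad |f(0)-j|\leq0.06,\qquad |f(\eta)-j'|\leq0.25 .
\]
On at least one side of $x=0$ we have $w\geq w(0)$. Call it the \emph{wide} side.

Suppose $j'\neq j$, and choose $i\geq1$ such that $(j'-j)2^{-i}$ is a half-integer. At $x=\pm\eta2^{-i}$, the value of $f$ is within $1.5\cdot0.06+0.5\cdot0.25<0.4$ of the half-integer $j\pm(j'-j)2^{-i}$. On the wide side the region then contains a red point, a contradiction.

So $j'=j$. The slope of $f$ is then at most $31q$ in absolute value, and $f$ passes through the range of every wall. The region must pass through a gate of the nearest wall on the wide side. Hence $w(0)\leq0.8+\tau$, and the slope of $w$ is at most $\tau$ in absolute value. It follows that $w\geq0.8-L\tau$ in all columns, so the region passes through a gate of every wall. In every column, $f$ is therefore within $L\tau$ of a mark. The second differences of the heights of these marks are multiples of $\varepsilon$ of absolute value at most $4L\tau<\varepsilon$. So the marks are collinear.
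\end{proof}

Choose $b=\lceil m^\gamma/\log^2m\rceil$ and apply Lemma~\ref{lem:cloud} to every block. We get $m^{1-\gamma}\polylog m$ instances, almost surely in general position. Each has $n=m\polylog m$ points, of which at most $n^\gamma$ are blue. We report a progression if one of them has optimum at most $|B|-3z$, and repeat a constant number of times.

\begin{theorem}
\label{thm:lower}
Let $0<\gamma\leq1$ and $\delta>0$. Suppose that for strips, wedges, or double wedges we can minimize $k_B$ or $k_R+k_B$ in $O(n^{1+\gamma-\delta})$ expected time whenever $k\leq n^\gamma$. Then for every fixed $L$, $L$-AP has a randomized algorithm with running time $O(m^{2-\min(\gamma,\delta)}\polylog m)$. By exchanging the colors, the same holds for minimizing $k_R$ with a double wedge.
\end{theorem}

\section{Concluding Remarks}

All nine two-line problems can be solved in $O(nk\polylog n)$ expected time. For seven of them this is optimal up to subpolynomial factors, provided that $L$-AP requires essentially quadratic time for some $L$. That hypothesis is unproved. Under it, the bound $O((n+k^2)\log n)$ for one line has no analogue for two lines, although the worst-case bounds now agree.

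We have not determined the right logarithmic factors, and do not know whether $O(n^2)$ time is possible for wedges and double wedges. Our algorithms use randomness only to find a guess, and it would be good to remove it. Another natural question is whether output-sensitive bounds of this kind hold for three lines, or for two planes in $\R^3$.

\begin{thebibliography}{99}
\small
\bibitem{av} J. Alman and V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.
\bibitem{chan05} T. M. Chan. Low-dimensional linear programming with violations. \emph{SIAM J. Comput.} 34(4), 2005.
\bibitem{chan13} T. M. Chan. Klee's measure problem made easy. In \emph{Proc. FOCS}, 2013.
\bibitem{chazelle} B. Chazelle. Cutting hyperplanes for divide-and-conquer. \emph{Discrete Comput. Geom.} 9, 1993.
\bibitem{cs} K. L. Clarkson and P. W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
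\bibitem{dutta} S. Dutta, A. Polak, and J. Schmidt. Fine-grained complexity of finding collinear points and arithmetic progressions. arXiv:2612.35694, 2026.
\bibitem{eos} H. Edelsbrunner, J. O'Rourke, and R. Seidel. Constructing arrangements of lines and hyperplanes with applications. \emph{SIAM J. Comput.} 15(2), 1986.
\bibitem{eppstein} D. Eppstein. Offline algorithms for dynamic minimum spanning tree problems. \emph{J. Algorithms} 17(2), 1994.
\bibitem{everett} H. Everett, J.-M. Robert, and M. van Kreveld. An optimal algorithm for the $(\leq k)$-levels, with applications to separation and transversal problems. In \emph{Proc. SoCG}, 1993.
\bibitem{fischer} N. Fischer. Beyond 3SUM-hardness for geometric problems. arXiv:2610.32162, 2026.
\bibitem{go} A. Gajentaan and M. H. Overmars. On a class of $O(n^2)$ problems in computational geometry. \emph{Comput. Geom.} 5, 1995.
\bibitem{source} E. Glazenburg, T. van der Horst, T. Peters, B. Speckmann, and F. Staals. Robust bichromatic classification using two lines. In \emph{Proc. ISAAC}, 33:1--33:14, 2024. Full version: arXiv:2401.02897.
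\bibitem{hurtado04} F. Hurtado, M. Mora, P. A. Ramos, and C. Seara. Separability by two lines and by nearly straight polygonal chains. \emph{Discrete Appl. Math.} 144, 2004.
\bibitem{hurtado01} F. Hurtado, M. Noy, P. A. Ramos, and C. Seara. Separating objects in the plane by wedges and strips. \emph{Discrete Appl. Math.} 109, 2001.
\bibitem{jadhav} S. Jadhav and A. Mukhopadhyay. Computing a centerpoint of a finite planar set of points in linear time. \emph{Discrete Comput. Geom.} 12, 1994.
\bibitem{lee} J. Lee, C. Chung, and H.-K. Ahn. Bichromatic classifications of points using strips. In \emph{Proc. SWAT}, 29:1--29:17, 2026.
\bibitem{threed} G. Nuntasombat, N. Phetmak, and J. Fakcharoenphol. Robust bichromatic classification in 3D using planes and slices. arXiv:2607.19754, 2026.
\bibitem{patrascu} M. P\u{a}tra\c{s}cu. Towards polynomial lower bounds for dynamic problems. In \emph{Proc. STOC}, 2010.
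\bibitem{seara} C. Seara. \emph{On Geometric Separability}. PhD thesis, Universitat Polit\`ecnica de Catalunya, 2002.
\end{thebibliography}

\end{document}
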